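\documentclass[review]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}
\begin{frontmatter}
\title{Action potentials and ephaptic synchronization\\ in bundles of myelinated axons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional model of a nerve fascicle in which every axon and every Ranvier node is resolved, with FitzHugh--Nagumo membrane dynamics. We prove that it carries a propagating action potential, and we determine when the coupling through the extracellular space synchronizes the axons. The criterion is the sign of a number $\Lambda$ defined by scalar spectral problems on the line. If $\Lambda<0$, small independent perturbations of the axons decay exponentially and all axons lock to one phase, with a basin and a rate independent of their number. If $\Lambda>0$, the synchronous volley is nonlinearly unstable. Both cases occur, and for thin fascicles the boundary between them is given by an explicit formula.
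\end{abstract}

\begin{keyword}
Nerve fascicle, ephaptic coupling, travelling pulse, nonlinear stability, bidomain model, FitzHugh--Nagumo model.
\MSC[2020] Primary: 35B27, 35C07, 35B35; Secondary: 35K57, 92C20.
\end{keyword}
\end{frontmatter}

\section{Introduction}

The axons of a nerve fascicle share a narrow extracellular space, so the current produced by an impulse in one axon acts on all the others. Katz and Schmitt \cite{KS} observed in 1940 that this ephaptic coupling can make impulses in two adjacent fibres travel in step. For a mathematical model of a whole fascicle this raises two basic questions. Does the model carry an action potential? Is the state in which all axons fire together stable?

These questions have mostly been studied for cable equations. For a single cable, the existence and stability of the FitzHugh--Nagumo pulse are classical \cite{JKL,Jones,Yan,CRS}. Phase locking of ephaptically coupled cables was analysed by formal perturbation methods and simulations in \cite{ELS,BES}. Bose and Jones \cite{BJ} proved stability of the in-phase pulse for two fibres coupled through the difference of their potentials, which is a different mechanism.

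A model that resolves the geometry consists of Laplace equations inside and outside the cells, linked by a nonlinear dynamic condition on the membrane; see \cite{MM11} for its well-posedness. A cable equation for one myelinated axon was derived from it in \cite{JPR}. Jerez-Hanckes, Mart\'inez \'Avila, Pettersson and Rybalko \cite{JMPR} showed that a periodic bundle is described by a bidomain model, and random bundles were treated in \cite{PRR}. The results for bundles give convergence on bounded time intervals, in norms that average over the axons. They do not produce a propagating wave, and they cannot detect whether an individual axon stays with the volley.

The qualitative theory of the bidomain model has been developed for cardiac tissue, where the intracellular medium conducts in all directions. Mori and Matano \cite{MM16} found that planar fronts of the bidomain Allen--Cahn equation may be unstable, and their nonlinear stability on a strip was studied in \cite{MMN}. Pulses were investigated numerically in \cite{MMNS}. To our knowledge, no action potential has been constructed in the three-dimensional model, and its synchronization has not been proved.

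We answer both questions for the microscopic model of \cite{JMPR}, in an infinitely long fascicle with periodic lateral conditions, when recovery is slow and the axons are numerous. Theorem \ref{th:main} gives an exact action potential that repeats itself from node to node. It also shows that its nonlinear stability, measured by the maximum over all axons, is decided by the sign of one number $\Lambda$. Theorem \ref{th:sign} evaluates this sign. Ephaptic coupling does not always synchronize. For weak coupling the volley is stable if the excitation threshold exceeds $\frac12-\frac1{\sqrt6}\approx0.092$, and unstable if it is below this value. A thin fascicle synchronizes for any given threshold once its extracellular resistance is at least twice the intracellular one.

The main difficulty is that the axons are disconnected, so there is no smoothing across the bundle and no compactness. We use instead that the difference between the resolvent of the bundle and that of an isolated axon is square summable over the transverse modes. This turns mean-square estimates into estimates for each axon, uniformly in their number. The Bloch approach to operator convergence follows \cite{BS}. The construction of the wave is related to those in \cite{BCC,DHZ}; pulses on lattices and in oscillating one-dimensional media were studied in \cite{HS,GR}. The nonlinear estimates use time weights as in \cite{FK} and the instability scheme of \cite{GS}.

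\section{Microscopic model}

\subsection{Problem setup}

The fascicle is $\Omega=\R\times(\R/R\mathbb Z)^2$. It contains $N^2$ axons, and $\ve=R/N$. The cell $Y=(-\frac12,\frac12)^3$ contains the axon $Y_i=(-\frac12,\frac12)\times D_{r_0}$, where $D_{r_0}$ is a disk of radius $r_0<\frac12$. The Ranvier node is $\Gamma=(-\ell,\ell)\times\partial D_{r_0}$ with $0<\ell<\frac12$. A myelin sheath covers the rest of the lateral surface of $Y_i$, and the remaining part of $Y$ is the extracellular domain $Y_e$. Repeating the cell and scaling by $\ve$ gives the domains $\Omega_\ve^i,\Omega_\ve^e$, the myelin boundary $\Gamma_\ve^m$, and the union $\Gamma_\ve$ of the nodes $\ve((n,j)+\Gamma)$. Here $j\in(\mathbb Z/N\mathbb Z)^2$ labels the axon and $n\in\mathbb Z$ the node.

With constant conductivities $a_i,a_e>0$ and the normal $\nu$ on $\Gamma_\ve$ pointing out of the axons, the potentials $u^i,u^e$, their jump $v=u^i-u^e$ and the recovery variable $g$ satisfy
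\begin{equation}\label{eq:micro}
\begin{aligned}
&\Delta u^l=0&&\text{in }\Omega_\ve^l,\ l=i,e,\\
&\ve\,(\partial_tv-f(v)+g)=-a_i\nabla u^i\cdot\nu=-a_e\nabla u^e\cdot\nu&&\text{on }\Gamma_\ve,\\
&\partial_tg=\delta(v-\gamma g)&&\text{on }\Gamma_\ve,\\
&\nabla u^l\cdot\nu=0&&\text{on }\Gamma_\ve^m.
\end{aligned}
\end{equation}
The effective conductivities are those of \cite{JMPR}:
\[
a_i^\eff=\frac{|Y_i|}{|\Gamma|}a_i,\qquad
a_e^\eff\zeta\cdot\zeta=\min_{w\text{ periodic}}\frac{a_e}{|\Gamma|}\int_{Y_e}|\zeta+\nabla w|^2dy .
\]
We make the following assumptions.
\begin{itemize}
\item[(H1)] $Y_e$ and its periodic extension are connected Lipschitz domains, and $\Gamma\subset\partial Y_e$. The myelin does not meet the lateral faces of $Y$. The cell is symmetric under $y_1\mapsto-y_1$, so that $a_e^\eff=\operatorname{diag}(a_\parallel,a_\perp)$ with a number $a_\parallel>0$ and a positive definite $2\times2$ matrix $a_\perp$.
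\item[(H2)] The membrane has the standard excitable kinetics: $f(v)=v(1-v)(v-\alpha)$, with $0<\alpha<\frac12$, $0<\gamma<4$ and $\delta>0$.
\item[(H3)] $a_i^\eff a_\parallel/(a_i^\eff+a_\parallel)=\frac18$. This only fixes the unit of length.
\end{itemize}

We identify a function $v$ on $\Gamma_\ve$ with the family of step functions
\[
v_j(x,y)=v\big(\ve(n,j)+\ve y\big),\qquad n\ve\le x<(n+1)\ve,\quad y\in\Gamma .
\]
We give $\Gamma$ its normalized surface measure. Let $\|\cdot\|$ be the norm of $\cH=L^2(\R\times\Gamma)$, and $|\cdot|_s$ that of $L^2(\R;H^s(\Gamma))$. Let $P$ be the average over $\Gamma$, and $Dv=(v(\cdot+\ve)-v)/\ve$. We use the norms
\begin{gather*}
\|v\|_\cZ=\max_j\|v_j\|,\qquad \|v\|_\cY=\max_j\big(\|v_j\|+\|v_j\|_{L^6}\big),\\
\|v\|_\cE^2=\max_j\big(\|v_j\|^2+\|DPv_j\|^2+\ve^{-2}|(1-P)v_j|_{1/2}^2\big).
\end{gather*}
The last one is the largest energy norm of a single axon; see Lemma \ref{lm:cell}. None of them requires any relation between neighbouring axons. Constants $C$ never depend on $\ve$.

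\subsection{Main result}

The strength of the ephaptic coupling is $\kappa=a_i^\eff/a_\parallel$, the ratio of the extracellular to the intracellular longitudinal resistance. For a transverse wave vector $\xi\in\Xi=(2\pi/R)\mathbb Z^2$ put
\[
m(\xi)=\Big(\frac{a_\perp\xi\cdot\xi}{a_i^\eff+a_\parallel}\Big)^{1/2},\qquad m_1=\min_{\xi\ne0}m(\xi),\qquad m(\infty)=\infty .
\]
Note that $m_1$ is proportional to $1/R$. On the mode $e^{i(kx_1+\xi\cdot x')}$, the bidomain operator of \cite{JMPR} has the symbol $Q_{m(\xi)}(k)$, where
\[
Q_m(k)=\tfrac18\big(k^2+\kappa B_m(k)\big),\qquad B_m(k)=\frac{k^2m^2}{k^2+m^2},\quad B_0=0,\quad B_\infty=k^2 .
\]
We use the same letters for the Fourier multipliers. Synchronous solutions of the bidomain model solve the cable equation
\begin{equation}\label{eq:cable}
\partial_tv=\tfrac18\partial_x^2v+f(v)-g,\qquad\partial_tg=\delta(v-\gamma g).
\end{equation}
Let $\beta=1-2\alpha$. For $g=0$, the first equation has the front $U(x)=\frac12(1-\tanh x)$ with speed $c_0=\beta/4$. For small $\delta$, system \eqref{eq:cable} has the fast pulse $(V,G)(x-ct)$, whose properties are recalled in Section \ref{sec:pulse}. Define, in $L^2(\R)$,
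\[
L_m=-Q_m+c_0\partial_x+f'(U),\qquad \Lambda(m)=\sup\re\sigma(L_m),\qquad
\Lambda=\sup_{\xi\in\Xi\setminus\{0\}}\Lambda(m(\xi)).
\]
The number $\Lambda$ does not depend on $\ve$, $\delta$ or $\gamma$.

\begin{theorem}\label{th:main}
Assume (H1)--(H3). For every sufficiently small $\delta>0$ there are $\ve_0,r,\eta,C>0$ such that the following holds for $\ve<\ve_0$.
\begin{itemize}
\item[(i)] Problem \eqref{eq:micro} has a solution $w_\ve=(v_\ve,g_\ve)$, $t\in\R$, whose value on the node $(n,j)$ is
\[
(V_\ve,G_\ve)(n\ve-c_\ve t,y).
\]
As $\ve\to0$, we have $c_\ve\to c$ and $(V_\ve,G_\ve)\to(V,G)$ in $H^3(\R;H^1(\Gamma))^2$.
\item[(ii)] Let $\Lambda<0$. If the initial data satisfy
\[
\rho:=\|v(0)-v_\ve(0)\|_\cE+\|g(0)-g_\ve(0)\|_\cZ\le r,
\]
then the solution is global, and there is $\tau\in\R$ with $|\tau|\le C\rho$ such that
\[
\|v(t)-v_\ve(t+\tau)\|_\cZ+\|g(t)-g_\ve(t+\tau)\|_\cZ\le C\rho\,e^{-\eta t},\qquad t\ge1 .
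\]
\item[(iii)] Let $\Lambda>0$. Then there are initial data with $\rho$ arbitrarily small such that $\|v_j(t)-v_{j'}(t)\|\ge r$ for some $t>0$ and some axons $j,j'$.
\end{itemize}
\end{theorem}

For $0\le\kappa<2$, let $s\in(1,2]$ solve $s(s+1)=6/(1+\kappa)$, and put
\[
\alpha_*(\kappa)=\frac12-\sqrt{\frac{3s}{(s+1)^2(s+2)}} .
\]
For $\kappa\ge2$ put $\alpha_*(\kappa)=0$. This function is continuous, and it decreases from $\alpha_*(0)=\frac12-\frac1{\sqrt6}$ to $\alpha_*(2)=0$.

\begin{theorem}\label{th:sign}
\begin{itemize}
\item[(i)] If $\alpha<\alpha_*(\kappa)$, then $\Lambda>0$ for every $R$.
\item[(ii)] If $\alpha>\alpha_*(\kappa)$, then $\Lambda<0$ for all sufficiently small $R$.
\item[(iii)] If $\alpha>\alpha_*(0)$, there is $\kappa_0(\alpha)>0$ such that $\Lambda<0$ for $\kappa\le\kappa_0(\alpha)$ and every $R$.
\item[(iv)] For every $\alpha$, we have $\Lambda<0$ if $\kappa\min\{1,m_1^2\}$ is sufficiently large.
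\item[(v)] There is $\alpha_1<\frac12$ such that $\Lambda<0$ for $\alpha\ge\alpha_1$, every $\kappa$ and every $R$.
\end{itemize}
\end{theorem}

\begin{remark}
Start axon $j$ in the state $w_\ve(\tau_j)$, with arbitrary delays $\tau_j$. Then $\rho\le C\max_j|\tau_j|$, by \eqref{eq:wbound} below. Thus for $\Lambda<0$ every sufficiently small pattern of delays disappears at an exponential rate, however many axons there are. Part (ii) also applies to the nodal values of the cable pulse; see Remark \ref{rm:cable}.
\end{remark}

\begin{remark}
We do not treat the borderline case $\Lambda=0$, other lateral boundary conditions, or other membrane models. Theorem \ref{th:sign} is sharp for thin fascicles and for weak coupling, but it does not give the sign of $\Lambda$ for all parameter values.
\end{remark}

\subsection{Well-posedness}

As in \cite{JMPR}, we eliminate the potentials. Let $A_\ve$ be the self-adjoint operator in $L^2(\Gamma_\ve,\ve\,d\sigma)$ with the quadratic form
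\[
\inf\Big\{\sum_{l=i,e}a_l\int_{\Omega_\ve^l}|\nabla u^l|^2dx:\ u^l\in H^1(\Omega_\ve^l),\ u^i-u^e=v\text{ on }\Gamma_\ve\Big\},
\]
and let $S_\ve(t)=e^{-tA_\ve}$. Problem \eqref{eq:micro} becomes
\begin{equation}\label{eq:abstract}
\partial_tv+A_\ve v=f(v)-g,\qquad\partial_tg=\delta(v-\gamma g).
\end{equation}
By a solution we mean a mild solution that is continuous in $L^2(\Gamma_\ve)^2$ and has $f(v)\in L^1_{loc}(L^2(\Gamma_\ve))$. Since $f'$ is bounded above, the energy estimate for a difference shows that solutions are unique. Those we need are constructed in Section \ref{sec:waves}.

We next describe the Floquet--Bloch decomposition of $A_\ve$. Let $\Xi_\ve=\Xi\cap[-\pi/\ve,\pi/\ve)^2$, and write $v_j=\sum_{\xi\in\Xi_\ve}v^\xi e^{i\ve\xi\cdot j}$. Then
\begin{equation}\label{eq:parseval}
\sum_\xi\|v^\xi\|^2=N^{-2}\sum_j\|v_j\|^2\le\|v\|_\cZ^2 .
\end{equation}
For $\theta=\ve(k,\xi)$, define forms on $L^2(\Gamma)$ by
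\[
\mathfrak a_l(v)=\frac{a_l}{\ve^2|\Gamma|}\min\Big\{\int_{Y_l}|\nabla u|^2dy:\ u|_\Gamma=v,\ u(y+e_h)=e^{i\theta_h}u(y)\Big\}.
\]
The last condition is imposed on opposite faces, for $h=1$ if $l=i$ and for $h=1,2,3$ if $l=e$. The form $\mathfrak a_i$ does not depend on $\xi$. Its operator $A^\infty(k)$ describes an isolated axon. Let $A_e^\xi(k)$ be the operator of $\mathfrak a_e$. On sequences $e^{i\ve(kn+\xi\cdot j)}v(y)$, the operator $A_\ve$ acts as the operator $A^\xi(k)$ of the form $\min_{v^i-v^e=v}(\mathfrak a_i(v^i)+\mathfrak a_e(v^e))$. Hence
\begin{equation}\label{eq:series}
A^\xi(k)\le A^\infty(k),\qquad A^\xi(k)^{-1}=A^\infty(k)^{-1}+A_e^\xi(k)^{-1}\quad(e^{i\ve k}\ne1).
\end{equation}

We denote by $A^\xi$ the Fourier multiplier on $\cH$ with the symbol $A^\xi(k)$. The symbol is $2\pi/\ve$-periodic, so $A^\xi$ acts separately on each sequence $(v(x+n\ve))_n$. In particular, it commutes with the orthogonal projection $\Pi_\ve$ onto step functions, and $(A_\ve v)^\xi=A^\xi v^\xi$.

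If an operator $K$ acts on the components $v^\xi$ by $K^\xi$, and $K^\infty$ is any operator on $\cH$, then \eqref{eq:parseval} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:transverse}
\|K\|_{\cZ\to\cZ}\le\|K^\infty\|+\Big(\sum_{\xi\in\Xi_\ve}\|K^\xi-K^\infty\|^2\Big)^{1/2}.
\end{equation}

\subsection{A priori estimates}

\begin{lemma}\label{lm:cell}
Let $A=A^\xi(k)$ with $\xi\in\Xi_\ve\cup\{\infty\}$. With constants independent of $\ve,k,\xi$,
\begin{gather}
(Av,v)\asymp\ve^{-2}|e^{i\ve k}-1|^2|Pv|^2+\ve^{-2}\|(1-P)v\|_{H^{1/2}(\Gamma)}^2,\label{eq:form}\\
\|(1-P)v\|_{H^1(\Gamma)}\le C\big(\ve^2\|Av\|+\ve(Av,v)^{1/2}\big).\label{eq:necas}
\end{gather}
Moreover, $A_e^\xi(k)\ge C^{-1}|\xi|^2$ for $\xi\in\Xi_\ve$.
\end{lemma}

\begin{proof}
For admissible $u$, the Poincar\'e inequality gives $\|u-Pu\|_{H^1(Y_l)}\le C\|\nabla u\|$. Comparing traces on opposite faces gives $|e^{i\theta_h}-1||Pu|\le C\|\nabla u\|$. Together with the trace theorem, this proves the lower bound in \eqref{eq:form} and the bound for $A_e^\xi$.

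For the upper bound, take $u^e=0$ and $u^i=e^{i\theta_1\chi(y_1)}Pv+\tilde v$, with $|\theta_1|\le\pi$. Here $\chi$ is smooth, $\chi=0$ on $[-\ell,\ell]$ and $\chi(\pm\frac12)=\pm\frac12$. The function $\tilde v$ is a bounded $H^1$ extension of $(1-P)v$ that vanishes near $y_1=\pm\frac12$.

For \eqref{eq:necas}, the minimizers $u^l$ are harmonic, with conormal derivative $\pm\ve^2Av$ on $\Gamma$ and zero on the myelin. We use Ne\v cas' theorem \cite[Theorem 4.24]{McL}: in a bounded Lipschitz domain $\mathcal O$,
\[
\|u\|_{H^1(\partial\mathcal O)}\le C\big(\|\partial_\nu u\|_{L^2(\partial\mathcal O)}+\|u\|_{H^1(\mathcal O)}+\|\Delta u\|_{L^2(\mathcal O)}\big).
\]
Apply it in $Y_l$ to $u^l-Pu^l$, multiplied by a cutoff in $C_c^\infty(Y)$ that equals one near $\overline\Gamma$. Since $\|\nabla u^l\|^2\le C\ve^2(Av,v)$, we obtain \eqref{eq:necas}.
\end{proof}

\begin{lemma}[A priori estimates]\label{lm:semigroup}
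Fix $T>0$. For $0<t\le T$ and step functions $\phi$, the following estimates hold.
\begin{itemize}
\item[(i)] For $\xi\in\Xi_\ve\cup\{\infty\}$ and $\phi\in\cH$,
\[
\|e^{-tA^\xi}\phi\|_{L^6}\le C\min\big\{(t^{-1/6}+\ve t^{-2/3})\|\phi\|,\ (1+\ve t^{-1/6})\|\phi\|_\cE\big\}.
\]
\item[(ii)] $\|e^{-tA^\xi}-e^{-tA^\infty}\|\le C(1+t|\xi|^2)^{-1}$ for $\xi\in\Xi_\ve$.
\item[(iii)] $\|S_\ve(t)\phi\|_\cY\le C\min\{t^{-2/3}\|\phi\|_\cZ,\ t^{-1/6}\|\phi\|_\cE\}$.
\end{itemize}
\end{lemma}

\begin{proof}
We represent the semigroups as integrals of $e^{zt}\cR^\xi$, where $\cR^\xi=(z+A^\xi)^{-1}$, over the boundary of $\{|\arg z|<3\pi/4,\ |z|>1/t\}$. A bound $C|z|^{-s}$ for the resolvent then yields $Ct^{s-1}$ for the semigroup.

For a step function $w$ we have
\begin{equation}\label{eq:GN}
\|w\|_{L^6}\le C\|w\|^{2/3}\|DPw\|^{1/3}+C\ve^{-1/3}\|w\|^{1/3}|(1-P)w|_1^{2/3}.
\end{equation}
For $Pw$ this follows from $\|Pw\|_{L^\infty}^2\le2\|Pw\|\|DPw\|$. For $(1-P)w$, apply the inequality $\|u\|_{L^6}^6\le C\|u\|_{L^2}^2\|u\|_{H^1}^4$ on each node and sum over the nodes.

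(i) For $w=\cR^\xi\phi$ with $\|\phi\|=1$, Lemma \ref{lm:cell} gives
\[
\|w\|\le C|z|^{-1},\qquad\|DPw\|\le C|z|^{-1/2},\qquad|(1-P)w|_1\le C(\ve^2+\ve|z|^{-1/2}).
\]
By \eqref{eq:GN} and Young's inequality, $\|w\|_{L^6}\le C(|z|^{-5/6}+\ve|z|^{-1/3})$. This proves the first bound. For the second, write $A=A^\xi$ and
\[
e^{-tA}\phi=e^{-TA}\phi+\int_t^Te^{-sA/2}Ae^{-sA/2}\phi\,ds .
\]
Then use the first bound and $\|Ae^{-sA/2}\phi\|\le Cs^{-1/2}\|\phi\|_\cE$.

(ii), (iii) By \eqref{eq:series}, for $\xi\ne0$,
\[
\cR^\xi-\cR^\infty=z^{-1}(A^\infty\cR^\infty-A^\xi\cR^\xi)=A^\xi\cR^\xi\,(A_e^\xi)^{-1}A^\infty\cR^\infty .
\]
The first equality also holds for $\xi=0$. Put
\[
w^\xi=(\cR^\xi-\cR^\infty)\phi^\xi,\qquad b_\xi=\min\big\{\|\phi^\xi\|,\ |z|^{-1/2}\|(A^\infty)^{1/2}\phi^\xi\|\big\}.
\]
For both $A=A^\xi$ and $A=A^\infty$, the spectral theorem and the inequality $A\le A^\infty$ give
\[
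\|A(z+A)^{-1}\phi^\xi\|+|z|^{1/2}\|A^{1/2}(z+A)^{-1}\phi^\xi\|\le Cb_\xi .
\]
Therefore, by Lemma \ref{lm:cell},
\begin{gather*}
\|w^\xi\|\le Cb_\xi(|z|+|\xi|^2)^{-1},\qquad\|DPw^\xi\|\le Cb_\xi|z|^{-1/2},\\
|(1-P)w^\xi|_1\le Cb_\xi(\ve^2+\ve|z|^{-1/2}).
\end{gather*}
The first bound proves (ii). By \eqref{eq:GN}, $\|w^\xi\|+\|w^\xi\|_{L^6}\le Cb_\xi\omega_\xi$, where
\[
\omega_\xi=|z|^{-1/6}(|z|+|\xi|^2)^{-2/3}+(\ve+\ve^{1/3}|z|^{-1/3})(|z|+|\xi|^2)^{-1/3}.
\]
The lattice is two-dimensional, $\#\Xi_\ve\le C\ve^{-2}$, and $|z|\ge1/T$. Hence
\[
\sum_{\Xi_\ve}(|z|+|\xi|^2)^{-4/3}\le C|z|^{-1/3},\qquad
\sum_{\Xi_\ve}(|z|+|\xi|^2)^{-2/3}\le C\min\{\ve^{-2/3},\ve^{-2}|z|^{-2/3}\},
\]
and so $\sum\omega_\xi^2\le C|z|^{-2/3}$. Using \eqref{eq:parseval}, we find
\[
\sum_\xi\big(\|w^\xi\|+\|w^\xi\|_{L^6}\big)\le C|z|^{-1/3}\min\{\|\phi\|_\cZ,\ |z|^{-1/2}\|\phi\|_\cE\}.
\]
This proves the estimate in (iii) for $S_\ve(t)-e^{-tA^\infty}$. The operator $e^{-tA^\infty}$ acts on each axon separately and is covered by (i).
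\end{proof}

\section{Derivation of the macroscopic operator}

We need convergence to the bidomain operator in operator norms.

\begin{lemma}\label{lm:fibre}
Fix $\xi\in\Xi\cup\{\infty\}$, and let $m=m(\xi)$. For every $\varphi\in C_0([0,\infty))$, we have $\varphi(A^\xi(k))\to\varphi(Q_m(k))P$ in norm as $\ve\to0$, locally uniformly in $k$.
\end{lemma}

\begin{proof}
Let $k_\ve\to k$. We show that the forms of $A^\xi(k_\ve)$ $\Gamma$-converge in $L^2(\Gamma)$ to the form equal to $Q_m(k)|v|^2$ on constants and to $+\infty$ elsewhere. Put $\zeta_i=(k_\ve,0,0)$ and $\zeta_e=(k_\ve,\xi)$. Write admissible functions as $u^l=e^{i\ve\zeta_l\cdot y}(c_l+\ve w_l)$, with constants $c_l$ and periodic $w_l$ such that $Pw_l=0$. Their energy is
\[
\sum_l\frac{a_l}{|\Gamma|}\int_{Y_l}|i\zeta_l(c_l+\ve w_l)+\nabla w_l|^2dy .
\]
For $\xi=\infty$ the extracellular terms are omitted and $c_e=0$.

By \eqref{eq:form}, a sequence of bounded energy can only converge to a constant $v$. If $k=0$, the lower bound is then trivial. If $k\ne0$, the proof of Lemma \ref{lm:cell} shows that $c_l$ are bounded, and hence $w_l$ are bounded in $H^1$. By weak lower semicontinuity, the lower limit of the energy is at least
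\[
\min_{c_i-c_e=v}\Big(a_i^\eff k^2|c_i|^2+(a_\parallel k^2+a_\perp\xi\cdot\xi)|c_e|^2\Big)=Q_m(k)|v|^2 .
\]
The optimal constants $c_l$, together with the minimizers $w_l$ of the cell problems, give a recovery sequence.

Now let $F_\ve\rightharpoonup F$ in $L^2(\Gamma)$. The functions $(1+A^\xi(k_\ve))^{-1}F_\ve$ minimize the form plus $\|v\|^2-2\re(F_\ve,v)$, and they are precompact by \eqref{eq:form}. So they converge strongly to $(1+Q_m(k))^{-1}PF$. Since the limit operator has rank one, the resolvents converge in norm. Finally, $\varphi$ is a uniform limit of polynomials in $(1+\cdot)^{-1}$ without constant term.
\end{proof}

Let $S_0(t)$ act on the component $v^\xi$, $\xi\in\Xi_\ve$, by $e^{-tQ_{m(\xi)}}P$.

\begin{lemma}\label{lm:Sconv}
For $0<t\le T$ we have $\|S_0(t)\|_{\cZ\to\cZ}\le Ct^{-1/2}$. For every $t>0$, $\|S_\ve(t)\Pi_\ve-S_0(t)\|_{\cZ\to\cZ}\to0$ as $\ve\to0$.
\end{lemma}

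\begin{proof}
Since $Q_m\ge k^2/8$ and $0\le Q_\infty-Q_m\le\kappa k^4/(8m^2)$, we have
\begin{equation}\label{eq:Qdiff}
\|e^{-tQ_m}-e^{-tQ_\infty}\|\le C(1+tm^2)^{-1}.
\end{equation}
The first claim follows from \eqref{eq:transverse}. By \eqref{eq:transverse}, \eqref{eq:Qdiff}, Lemma \ref{lm:semigroup}(ii) and dominated convergence in $\xi$, the second claim reduces to
\[
\|e^{-tA^\xi}\Pi_\ve-e^{-tQ_{m(\xi)}}P\|\to0\qquad\text{for each fixed }\xi\in\Xi\cup\{\infty\}.
\]
Let $\chi$ be the Fourier cutoff to $|k|\le k_*$. Then $\|\chi(1-\Pi_\ve)\|\le\ve k_*$, so Lemma \ref{lm:fibre} gives the convergence after multiplication by $\chi$. If $\|\phi\|\le1$, the step function $w=e^{-tA^\xi}\Pi_\ve\phi$ satisfies $\|DPw\|+\ve^{-1}\|(1-P)w\|\le C_t$ by \eqref{eq:form}. Comparing $Pw$ with its piecewise linear interpolant gives $\|(1-\chi)w\|\le C_t(\ve+1/k_*)$. Also $\|(1-\chi)e^{-tQ_m}\|\le C_t/k_*$. Let $\ve\to0$ and then $k_*\to\infty$.
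\end{proof}

For wave profiles we use the space $\cB=H^3(\R;H^1(\Gamma))$ and the operators
\[
K_\ve^\xi(z,\tilde c)=(z-\tilde c\,\partial_x+A^\xi)^{-1},\qquad K_0^\xi(z,\tilde c)=(z-\tilde c\,\partial_x+Q_{m(\xi)})^{-1}P .
\]

\begin{lemma}\label{lm:Kconv}
Fix $\xi\in\Xi$. In the norm of operators from $H^3(\R;L^2(\Gamma))$ to $\cB$, and locally uniformly for $\re z>0$ and $\tilde c>0$,
\[
K_\ve^\xi\to K_0^\xi,\qquad\partial_{\tilde c}K_\ve^\xi\to\partial_{\tilde c}K_0^\xi,\qquad(1-P)K_\ve^\xi=O(\ve).
\]
\end{lemma}

\begin{proof}
By Plancherel's theorem it suffices to estimate the symbols uniformly in $k$. The last claim follows from \eqref{eq:necas}. As operators on $L^2(\Gamma)$, both symbols are $O((1+|k|)^{-1})$, because $A^\xi(k)$ is self-adjoint and nonnegative. For bounded $k$ their difference tends to zero by Lemma \ref{lm:fibre}. This proves the first claim. The second follows from $\partial_{\tilde c}K=ikK^2$ and
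\[
k(K_\ve^2-K_0^2)=(K_\ve-K_0)\,kK_\ve+kK_0\,(K_\ve-K_0).\qedhere
\]
\end{proof}

\section{Stability in the limit problem}

\subsection{Fronts}

We have
\[
8L_m=\partial_x^2-\kappa B_m+2\beta\partial_x+\Psi_\beta,\qquad\Psi_\beta=8f'(U)=2+4\beta\tanh x-6\tanh^2x .
\]
The function $f'(U)$ is at most $-\alpha/2$ outside a compact set. Hence the spectrum of $L_m$ in $\re\lambda>-\alpha/2$ consists of isolated eigenvalues of finite multiplicity. Testing the eigenvalue equation with the eigenfunction shows that these eigenvalues are bounded uniformly in $m$. As $m\to\infty$, the symbols $(1+Q_m-ic_0k)^{-1}$ converge uniformly, so $L_m\to L_\infty$ in the norm resolvent sense. Thus \cite[Chapter IV]{Kato}
\begin{equation}\label{eq:cont}
\max\{\Lambda(m),-\alpha/4\}\to\max\{\Lambda(\infty),-\alpha/4\},\qquad m\to\infty .
\end{equation}

\begin{lemma}\label{lm:infty}
If $\alpha<\alpha_*(\kappa)$, then $\Lambda(\infty)>0$. If $\alpha>\alpha_*(\kappa)$, then $\Lambda(\infty)<0$.
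\end{lemma}

\begin{proof}
Let $d=1+\kappa$, so that $8L_\infty=d\partial_x^2+2\beta\partial_x+\Psi_\beta$. Multiplication by $e^{\beta x/d}$ transforms this expression into $H=d\partial_x^2+\Psi_\beta-\beta^2/d$, which has a potential of Rosen--Morse type \cite{RM}. Define $s\in(0,2)$ by $ds(s+1)=6$, and let $\chi=e^{\vartheta x}\sech^sx$ with $\vartheta=2\beta/(ds)$. From
\[
\chi''/\chi=(\vartheta-s\tanh x)^2-s\sech^2x
\]
we obtain $H\chi=E\chi$, where
\[
E=\frac{4\beta^2}{ds^2}-ds+2-\frac{\beta^2}d=\frac{(4-s^2)(s+1)}{6s}\big(\beta^2-b(s)\big),\qquad b(s)=\frac{12s}{(s+1)^2(s+2)}.
\]
For $\kappa<2$, the inequality $\beta^2>b(s)$ is equivalent to $\alpha<\alpha_*(\kappa)$. In this case $0<\vartheta-\beta/d=\beta(2-s)(s+1)/6<s$. So $e^{-\beta x/d}\chi$ belongs to $H^2(\R)$ and is an eigenfunction of $L_\infty$ with eigenvalue $E/8>0$.

Now let $\alpha>\alpha_*(\kappa)$. The identity $((E-H)\phi,\phi)=d\int\chi^2|(\phi/\chi)'|^2$ for $\phi\in C_c^\infty(\R)$ shows that $H\le E$. For $1<s<2$ we have $E<0$ by assumption. For $\frac12\le s\le1$ we also have $E<0$, since
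\[
12s-(s+1)^2(s+2)=(1-s)(s^2+5s-2)\ge0
\]
and therefore $b(s)\ge1>\beta^2$. If $s<\frac12$, then $d>8$, and the case $s=\frac12$ gives $H\le8\partial_x^2+\Psi_\beta\le2\beta^2-2<0$. So $H$ is negative definite in all cases.

An eigenfunction of $L_\infty$ with $\re\lambda\ge0$ behaves at $+\infty$ like $e^{\varrho x}$, where $d\varrho^2+2\beta\varrho=8(\lambda+\alpha)$ and $\re\varrho<0$. This forces $\re\varrho<-2\beta/d$. Multiplying by $e^{\beta x/d}$ would then give an $L^2$ eigenfunction of $H$ with eigenvalue $8\lambda$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sign}]
Parts (i) and (ii) follow from Lemma \ref{lm:infty} and \eqref{eq:cont}. For the other parts put $\mu=\kappa\min\{1,m^2\}$, so that
\begin{equation}\label{eq:mu}
\mu B_1\le\kappa B_m\le\mu(1+k^2).
\end{equation}

\emph{Small $\mu$.} Zero is a simple eigenvalue of $L_0$, and the rest of the spectrum lies in a half-plane $\re\lambda\le-\eta_0<0$ \cite[Section 5.4]{Henry}. The eigenfunction is $\phi_0=\sech^2x$ and the adjoint eigenfunction is $\psi_0=e^{2\beta x}\phi_0$. By \eqref{eq:mu}, $\kappa B_m$ is a perturbation of relative size $O(\mu)$. For small $\mu$, the spectrum of $L_m$ in $\re\lambda\ge-\eta_0/2$ is therefore a single eigenvalue
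\[
-\frac{\kappa I(m)}{8(\phi_0,\psi_0)}+O(\mu^2),\qquad I(m)=(B_m\phi_0,\psi_0)=\frac1{2\pi}\int B_m(k)h(k)\,dk,
\]
where $h=\hat\phi_0\re\hat\psi_0$. We have $\hat\phi_0(k)=\pi k/\sinh(\pi k/2)$ and $\hat\psi_0(k)=\hat\phi_0(k+2i\beta)$. Hence, for $k\ne0$, $h(k)$ has the sign of
\[
k\tanh(\pi k/2)\cos\pi\beta+2\beta\sin\pi\beta .
\]
If $\beta\le\frac12$, then $h>0$ and $I(m)\ge\min\{1,m^2\}I(1)$. If $\beta>\frac12$, there is $k_0>0$ such that $h(k)$ has the sign of $k_0-|k|$. The difference $\frac{m^2}{k^2+m^2}-\frac{m^2}{k_0^2+m^2}$ has the same sign, so
\[
I(m)\ge\frac{m^2}{k_0^2+m^2}\,I(\infty).
\]
Integration by parts shows that $\tanh x$ and $\tanh^2x$ have the means $\beta/2$ and $(1+\beta^2)/5$ for the weight $\phi_0\psi_0$. Since $\phi_0''=(6\tanh^2x-2)\phi_0$, we get
\[
I(\infty)=\tfrac15(4-6\beta^2)(\phi_0,\psi_0).
\]
This is positive exactly when $\alpha>\alpha_*(0)$. For such $\alpha$ there is therefore $\mu_0>0$ with
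\begin{equation}\label{eq:smallmu}
\Lambda(m)\le-\mu/C\qquad\text{if }\mu\le\mu_0 .
\end{equation}
This proves (iii). By compactness, $\mu_0$ and $C$ can be chosen uniformly for $\beta\in[0,\frac12]$.

\emph{Other $\mu$.} Taking real parts and using \eqref{eq:mu}, we get
\[
8\Lambda(m)\le E(\mu,\beta):=\sup\sigma(\partial_x^2-\mu B_1+\Psi_\beta),
\]
and $E$ is nonincreasing in $\mu$. Suppose that $E(\mu,\beta)\ge0$ for all $\mu$. The normalized ground states are then bounded in $H^1$, keep a positive mass on a fixed interval, and satisfy $(B_1\phi,\phi)\le C/\mu$. As $\mu\to\infty$, they have a nonzero weak limit annihilated by $B_1$, which is impossible. This proves (iv).

Finally, $\partial_x^2+\Psi_0\le0$, its essential spectrum is $(-\infty,-4]$, and $B_1$ is injective. So $E(\mu_0,0)<0$. Hence $E(\mu,\beta)\le E(\mu_0,0)+4\beta<0$ for $\mu\ge\mu_0$ and small $\beta$. Together with \eqref{eq:smallmu}, this proves (v).
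\end{proof}

\subsection{Pulses}\label{sec:pulse}

On $L^2(\R)^2$, with domain $H^2\times H^1$, let
\[
\cL_m(p,q)=\big(-Q_mp+cp'+f'(V)p-q,\ \ cq'+\delta(p-\gamma q)\big).
\]
We use the following known facts about the fast pulse of \eqref{eq:cable} for small $\delta$ \cite{JKL,Jones,Yan,CRS}. The pulse is smooth and decays exponentially with its derivatives. Its orbit converges, as $\delta\to0$, to the singular orbit made of a front, a back and two slow arcs on which $f'\le-\alpha$. In particular:
\begin{itemize}
\item[(P1)] As $\delta\to0$, $c\to c_0$ and $V$ stays bounded. There are $x_\delta\to\infty$ such that $V\to U$ and $V(\cdot-x_\delta)\to\frac23(1+\alpha)-U$ locally uniformly. Outside two intervals of fixed length, centred at $0$ and $-x_\delta$, we have $f'(V)\le-\alpha/2$.
\item[(P2)] Zero is an algebraically simple eigenvalue of $\cL_0$, with eigenfunction $(V',G')$. The rest of the spectrum has real part bounded above by a negative number.
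\end{itemize}
Since $f'(\frac23(1+\alpha)-U)=f'(U)$, the front and the back have the same linearization.

For $\re\lambda\ge0$, the operator $\lambda-\cL_m$ is Fredholm of index zero. Indeed, replacing $f'(V)$ by $-\alpha$ is a relatively compact perturbation. The resulting operator has constant coefficients and is strictly dissipative for the norm $(\|p\|^2+\delta^{-1}\|q\|^2)^{1/2}$.

\begin{lemma}\label{lm:glue}
Let $\mathcal C$ be a closed subset of $[0,\infty]\times\{\re\lambda\ge0\}$ that contains no pair $(m,\lambda)$ with $\lambda\in\sigma(L_m)$. For small $\delta$ and all $(m,\lambda)\in\mathcal C$, the equation $(\lambda-\cL_m)(p,q)=(F_1,F_2)$ is uniquely solvable, and
\[
\|p\|+\|q\|\le C(\|F_1\|+\delta^{-1}\|F_2\|)
\]
with $C$ independent of $\delta$.
\end{lemma}

\begin{proof}
Since the index is zero, it suffices to prove the estimate. If it fails, there is a sequence with $\delta\to0$, $\|p\|^2+\|q\|^2=1$ and $\|F_1\|+\delta^{-1}\|F_2\|\to0$. Test the two equations with $p$ and $q/\delta$, add them, and take real parts. The coupling terms cancel, and
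\[
\re\lambda\,(\|p\|^2+\delta^{-1}\|q\|^2)+(Q_mp,p)+\gamma\|q\|^2=\int f'(V)|p|^2dx+o(1).
\]
Thus $p$ is bounded in $H^1$. By (P1), its mass on one of the two intervals stays bounded below. Testing the first equation with $p$ then shows that $\lambda$ is bounded.

Translate that interval to the origin and pass to a subsequence. Then $(m,\lambda)$ converges in $\mathcal C$, and $(p,q)$ has a weak limit with $p\ne0$. The limit of the second equation is $\lambda q=c_0q'$, which forces $q=0$ in $L^2(\R)$. The limit of the first equation is then $\lambda p=L_mp$, a contradiction.
\end{proof}

Let $\mathcal M=\{m(\xi):\xi\in\Xi\setminus\{0\}\}\cup\{\infty\}$. This is a compact subset of $(0,\infty]$. Let $\mathcal P$ be the spectral projection of $\cL_0$ onto the span of $(V',G')$. Put $\omega=0$ if $\Lambda<0$, and $\omega=\frac54\Lambda$ if $\Lambda>0$.

\begin{lemma}\label{lm:pulse}
Let $\Lambda\ne0$ and let $\delta$ be small. There are $C,\eta>0$ such that
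\[
\|e^{t\cL_0}-\mathcal P\|\le Ce^{-\eta t},\qquad\|e^{t\cL_m}\|\le Ce^{(\omega-\eta)t}\quad(m\in\mathcal M).
\]
If $\Lambda>0$, then for some $\xi\ne0$ the operator $\cL_{m(\xi)}$ has an eigenvalue with real part greater than $\frac34\Lambda$.
\end{lemma}

\begin{proof}
We use the Gearhart--Pr\"uss theorem \cite{Pr}: a $C_0$-semigroup on a Hilbert space decays exponentially if the resolvent of its generator is bounded on $\re\lambda\ge0$.

In this half-plane, the two diagonal entries of $\cL_0$ have resolvents of norm $O(|\lambda|^{-1})$ for large $|\lambda|$, and at most $1/(\delta\gamma)$, respectively. A Neumann series bounds the resolvent of $\cL_0$ for large $|\lambda|$. Together with (P2), this gives the first estimate on applying the theorem in $\ker\mathcal P$.

By \eqref{eq:cont}, Lemma \ref{lm:glue} applies to $\mathcal C=\mathcal M\times\{\re\lambda\ge\omega\}$. The second estimate follows on applying the theorem to $\bigoplus_{m\in\mathcal M}(\cL_m-\omega)$.

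If $\Lambda>0$, choose $m=m(\xi)$ and an eigenpair $(\lambda_0,p_0)$ of $L_m$ with $\re\lambda_0>\frac34\Lambda$. Apply Lemma \ref{lm:glue} on a small circle around $\lambda_0$. If $\cL_m$ had no eigenvalue inside it, the maximum principle would give $\|(\lambda_0-\cL_m)^{-1}(F,0)\|\le C\|F\|$. But for $q_0=\delta(\lambda_0+\delta\gamma-c\partial_x)^{-1}p_0=O(\delta)$, property (P1) gives $(\lambda_0-\cL_m)(p_0,q_0)=(F,0)$ with $F\to0$ as $\delta\to0$. This is a contradiction for small $\delta$.
\end{proof}

From now on $\delta$ is fixed, and constants may depend on it. Let $\Theta_s\phi=\phi(\cdot-s)$. Let $M_0(t)$ be the solution operator on $\cZ^2$ of the linearized bidomain system
\begin{equation}\label{eq:lin0}
p(t)=S_0(t)p(0)+\int_0^tS_0(t-s)\big(f'(\Theta_{cs}V)p-q\big)ds,\qquad\partial_tq=\delta(p-\gamma q).
\end{equation}
Let $\overline{\mathcal P}$ be the operator that averages over the axons and over $\Gamma$, and then applies $\mathcal P$.

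\begin{lemma}\label{lm:M0}
There are $C,\eta>0$ such that, for all positive integers $T$,
\[
\|M_0(T)-\Theta_{cT}\overline{\mathcal P}\|_{\cZ^2\to\cZ^2}\le Ce^{(\omega-\eta)T}.
\]
\end{lemma}

\begin{proof}
On $\ker P$, the operator $M_0(T)$ maps $(p,q)$ to $(0,e^{-\delta\gamma T}q)$. On the range of $P$, it acts on the $\xi$-component by $\Theta_{cT}e^{T\cL_{m(\xi)}}$. By \eqref{eq:Qdiff}, $\|e^{-tQ_m}-e^{-tQ_\infty}\|\le C(tm^2)^{-3/4}$. Duhamel's formula and Gr\"onwall's inequality then give $\|e^{\cL_m}-e^{\cL_\infty}\|\le Cm^{-3/2}$. Telescoping and using Lemma \ref{lm:pulse}, we get
\[
\|e^{T\cL_m}-e^{T\cL_\infty}\|\le Cm^{-3/2}\,Te^{(\omega-\eta)T},\qquad m\in\mathcal M .
\]
Since $\sum_{\xi\ne0}|\xi|^{-3}<\infty$, the claim follows from \eqref{eq:transverse} with $K^\infty=e^{T\cL_\infty}$, after decreasing $\eta$.
\end{proof}

\section{Action potentials in the microscopic problem}\label{sec:waves}

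\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{th:main}(i)]
Let $\mathcal G_{\tilde c}=\delta(\delta\gamma-\tilde c\,\partial_x)^{-1}$. This bounded operator depends smoothly on $\tilde c>0$. For real $\widetilde V\in\cB$ and $\ve\ge0$, define
\[
\mathcal F_\ve(\widetilde V,\tilde c)=\Big(\widetilde V-K_\ve^0(1,\tilde c)\big(\widetilde V+f(\widetilde V)-\mathcal G_{\tilde c}\widetilde V\big),\ \ (\widetilde V-V,V')_\cH\Big)\in\cB\times\R .
\]
Since $H^1(\Gamma)\subset L^6(\Gamma)$, the cubic $f$ is a smooth map from $\cB$ to $H^3(\R;L^2(\Gamma))$. By Lemma \ref{lm:Kconv}, $\mathcal F_\ve\to\mathcal F_0$ in $C^1$ near $(V,c)$. Also $\mathcal F_0(V,c)=0$.

We check that the derivative of $\mathcal F_0$ at $(V,c)$ is invertible. On $\ker P$ it is the identity. On the range of $P$, consider the equation $D\mathcal F_0\,(p,\dot c)=(F,a)$, and put $q=\mathcal G_cp+\dot c\,\partial_c\mathcal G_cV$. The equation is equivalent to
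\[
\cL_0(p,q)+\dot c\,(V',G')=\big(-(1-c\partial_x+Q_0)F,\ 0\big),\qquad(p,V')=a .
\]
By (P2) this system has a unique solution, and $p\in H^3$ by the first equation.

The contraction principle now gives zeros $(V_\ve,c_\ve)\to(V,c)$ of $\mathcal F_\ve$. With $G_\ve=\mathcal G_{c_\ve}V_\ve$, they satisfy
\[
-c_\ve V_\ve'+A^0V_\ve=f(V_\ve)-G_\ve,\qquad-c_\ve G_\ve'=\delta(V_\ve-\gamma G_\ve).
\]
These equations hold for the sequences $(V_\ve,G_\ve)(x+n\ve)$, $n\in\mathbb Z$, for almost every $x$. They hold for every $x$ by continuity and closedness of $A^0$. So $w_\ve$ solves \eqref{eq:abstract}.
\end{proof}

We record some consequences of sampling. If $F\in H^1(\R;H^1(\Gamma))$, let $F^s$ be the step function with values $F(n\ve-s)$. Then $|F^s-\Theta_sF|_1\le\ve|F'|_1$ and $\|DPF^s\|\le\|F'\|$, and $F^s$ is bounded in $L^\infty(\R;H^1(\Gamma))$. By Lemma \ref{lm:Kconv}, $(1-P)V_\ve=O(\ve)$ in $\cB$. Hence
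\begin{equation}\label{eq:wbound}
\|\partial_t^hv_\ve(t)\|_\cE+\|\partial_t^hg_\ve(t)\|_\cZ\le C,\qquad h=0,1,2,
\end{equation}
and, uniformly in $t$,
\begin{equation}\label{eq:wconv}
\|v_\ve(t)-\Theta_{c_\ve t}V\|_\cY+\|\partial_tw_\ve(t)+c\,\Theta_{c_\ve t}(V',G')\|_{\cZ^2}\to0 .
\end{equation}

\subsection{Evolution near the wave}

For a pair $W=(p,q)$ of functions on $\Gamma_\ve$, put
\[
\|W\|_\cX=\|p\|_\cZ+\|q\|_\cZ+\sup_{0<t\le1}t^{1/6}\|S_\ve(t)p\|_\cY .
\]
By Lemma \ref{lm:semigroup}(iii), $\|W\|_\cX\le C(\|p\|_\cE+\|q\|_\cZ)$. Let $M_\ve(t,s)$ be the solution operator of the linearization of \eqref{eq:abstract} at $w_\ve$. Since \eqref{eq:abstract} is autonomous, $M_\ve(t,s)\partial_tw_\ve(s)=\partial_tw_\ve(t)$.

\begin{lemma}\label{lm:step}
Fix $T\ge1$. The following statements hold uniformly in $s\in\R$.
\begin{itemize}
\item[(i)] $\|M_\ve(s+1,s)\|_{\cZ^2\to\cX}\le C$.
\item[(ii)] $\|M_\ve(s+T,s)-\Theta_{c_\ve s}M_0(T)\Theta_{-c_\ve s}\|_{\cZ^2\to\cZ^2}\to0$ on step functions, as $\ve\to0$.
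\item[(iii)] There is $r_T>0$ such that, for $\|W\|_\cX\le r_T$, the solution $w$ with $w(s)=w_\ve(s)+W$ exists on $[s,s+T+1]$ and satisfies
\begin{gather*}
\|w(t)-w_\ve(t)\|_{\cZ^2}\le C_T\|W\|_\cX,\qquad s+1\le t\le s+T+1,\\
\|w(s+T)-w_\ve(s+T)-M_\ve(s+T,s)W\|_\cX\le C_T\|W\|_\cX^2 .
\end{gather*}
\end{itemize}
\end{lemma}

\begin{proof}
All bounds on $w_\ve$ are uniform in time, so we write the proof for $s=0$. By H\"older's inequality, $\|f'(v_\ve)p\|_\cZ\le C\|p\|_\cY$. Consider the linearized problem with initial value $W$ and a source $F$ in the first equation. Lemma \ref{lm:semigroup}(iii) and the singular Gr\"onwall inequality \cite[Section 7.1]{Henry} give, for $0<t\le T+1$,
\begin{align}
t^{2/3}\|p(t)\|_\cY+\|q(t)\|_\cZ&\le C_T\|W\|_{\cZ^2}\qquad\text{if }F=0,\label{eq:linZ}\\
t^{1/6}\|p(t)\|_\cY+\|q(t)\|_\cZ&\le C_T\big(\|W\|_\cX+\sup_\tau\tau^{1/2}\|F(\tau)\|_\cZ\big).\label{eq:linX}
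\end{align}
For \eqref{eq:linX} we used $\int_0^t(t-\tau)^{-2/3}\tau^{-1/2}d\tau=Ct^{-1/6}$. We also have
\begin{equation}\label{eq:smooth}
\|(S_\ve(t)\phi,0)\|_\cX\le C_Tt^{-2/3}\|\phi\|_\cZ .
\end{equation}

(i) Insert \eqref{eq:linZ} and \eqref{eq:smooth} into Duhamel's formula.

(ii) Let $\|W\|_{\cZ^2}\le1$. The microscopic solution $(p,q)$ satisfies \eqref{eq:lin0} with the additional term
\begin{align*}
e(t)={}&(S_\ve-S_0)(t)p(0)+\int_0^t(S_\ve-S_0)(t-\tau)\big(f'(v_\ve)p-q\big)d\tau\\
&+\int_0^tS_0(t-\tau)\big(f'(v_\ve)-f'(\Theta_{c\tau}V)\big)p\,d\tau .
\end{align*}
By \eqref{eq:linZ} and Lemmas \ref{lm:semigroup} and \ref{lm:Sconv}, $\|e(t)\|_\cZ\le C_Tt^{-2/3}$. By Lemma \ref{lm:Sconv}, \eqref{eq:wconv}, the convergence $c_\ve\to c$ and dominated convergence, $\|e(t)\|_\cZ\to0$ for each $t>0$, uniformly in $W$. Since $f'(V)$ is bounded, Gr\"onwall's inequality bounds the difference of the two solutions at time $T$ by
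\[
\|e(T)\|_\cZ+C_T\int_0^T(T-\tau)^{-1/2}\|e(\tau)\|_\cZ\,d\tau .
\]
This tends to zero.

(iii) The difference $(p,q)=w-w_\ve$ solves the linearized problem with the source $F=(1+\alpha-3v_\ve)p^2-p^3$. If $\sup_tt^{1/6}\|p(t)\|_\cY\le a\le1$, then $\sup_tt^{1/2}\|F(t)\|_\cZ\le C_Ta^2$. On this ball the map $p\mapsto F$ has Lipschitz constant $C_Ta$. By \eqref{eq:linX}, the contraction principle gives a solution with $a\le C_T\|W\|_\cX$. Applying \eqref{eq:linX} to its difference from the linear solution, and then using \eqref{eq:smooth} in Duhamel's formula, gives the quadratic estimate.
\end{proof}

\subsection{Synchronization}

\begin{proof}[Proof of Theorem \ref{th:main}(ii)]
Here $\omega=0$. Let $T'$ be a positive integer. By Lemma \ref{lm:M0}, Lemma \ref{lm:step}(ii) and \eqref{eq:wconv}, for every real $W$ there is a number $\tau$ with $|\tau|\le C\|W\|_{\cZ^2}$ such that
\[
\|M_\ve(s+T',s)W-\tau\,\partial_tw_\ve(s+T')\|_{\cZ^2}\le\big(Ce^{-\eta T'}+o(1)\big)\|W\|_{\cZ^2}.
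\]
The constant $C$ does not depend on $T'$, and $o(1)\to0$ as $\ve\to0$ for fixed $T'$. Evolve for one more unit of time and use Lemma \ref{lm:step}(i). Choosing first $T=T'+1$ large and then $\ve_0$ small, we obtain
\[
\|M_\ve(s+T,s)W-\tau\,\partial_tw_\ve(s+T)\|_\cX\le\tfrac14\|W\|_\cX .
\]
By \eqref{eq:wbound}, $w_\ve(t+\tau)=w_\ve(t)+\tau\partial_tw_\ve(t)+O(\tau^2)$ in $\cX$. With Lemma \ref{lm:step}(iii), the solution with $w(s)=w_\ve(s)+W$ therefore satisfies
\[
\|w(s+T)-w_\ve(s+T+\tau)\|_\cX\le\tfrac14\|W\|_\cX+C\|W\|_\cX^2\le\tfrac12\|W\|_\cX,
\]
provided $\|W\|_\cX$ is below a constant independent of $\ve$ and $s$.

Since the equation is autonomous, this step can be iterated. It gives a global solution and phases $\tau_n$, with $\tau_0=0$, such that
\[
\|w(nT)-w_\ve(nT+\tau_n)\|_\cX+|\tau_{n+1}-\tau_n|\le C2^{-n}\rho .
\]
Take $\tau=\lim\tau_n$. The first estimate in Lemma \ref{lm:step}(iii) and \eqref{eq:wbound} give the claim for all $t\ge1$.
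\end{proof}

\begin{remark}\label{rm:cable}
The proof only uses that the initial perturbation is small in $\cX$. This holds for the data whose value on the node $(n,j)$ is $(V,G)(n\ve)$. Indeed, their difference $(p,q)$ from $w_\ve(0)$ does not depend on $j$, it tends to zero in $\cZ^2$, and $\|p\|_\cE\le C$. Lemma \ref{lm:semigroup}(i) with $\xi=0$ gives
\[
t^{1/6}\|S_\ve(t)p\|_\cY\le C\min\{t^{-1/2}\|p\|_\cZ,\ t^{1/6}+\ve\},
\]
which tends to zero uniformly in $t\in(0,1]$. So for $\Lambda<0$ the microscopic solution with these data remains $o(1)$-close in $\cZ^2$ to a translate of the bidomain pulse for all $t\ge1$.
\end{remark}

\subsection{Desynchronization}

\begin{proof}[Proof of Theorem \ref{th:main}(iii)]
By Lemma \ref{lm:pulse}, there are $\xi\ne0$ and an eigenvalue $\lambda_1$ of $\cL_{m(\xi)}$ with $\re\lambda_1>\frac34\Lambda$. We first construct a growing solution of the linearized microscopic problem. For $\re\lambda>0$, consider on the complexification of $\cB$ the holomorphic family
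\[
\mathcal T_\ve(\lambda)p=p-K_\ve^\xi(1+\lambda,c_\ve)\big(p+f'(V_\ve)p-\delta(\lambda+\delta\gamma-c_\ve\partial_x)^{-1}p\big).
\]
By Lemma \ref{lm:Kconv}, it converges in norm, locally uniformly, to the family $\mathcal T_0(\lambda)$ defined with $K_0^\xi$, $V$ and $c$. Replacing $f'(V)$ by $-\alpha$ changes $\mathcal T_0(\lambda)$ by a compact operator and makes it an invertible multiplier. So $\mathcal T_0(\lambda)$ is Fredholm of index zero. It has a kernel exactly when $\lambda$ is an eigenvalue of $\cL_{m(\xi)}$.

On a small circle around $\lambda_1$, the inverses $\mathcal T_\ve(\lambda)^{-1}$ are thus uniformly bounded for small $\ve$. If they existed throughout the disk, the maximum principle would bound them at $\lambda_1$. This is impossible, since $\mathcal T_0(\lambda_1)$ has a kernel. Hence there are $\lambda_\ve\to\lambda_1$ at which $\mathcal T_\ve$ is not invertible. Its index is zero, so $\mathcal T_\ve(\lambda_\ve)p_\ve=0$ for some $p_\ve$ with $\|p_\ve\|_\cB=1$.

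Since $\mathcal T_0(\lambda_1)p_\ve\to0$ and $\mathcal T_0(\lambda_1)$ is Fredholm, the family $p_\ve$ is precompact in $\cB$ as $\ve\to0$. In particular $\|p_\ve\|\ge C^{-1}$. By Lemma \ref{lm:Kconv}, $(1-P)p_\ve=O(\ve)$ in $\cB$. Put $q_\ve=\delta(\lambda_\ve+\delta\gamma-c_\ve\partial_x)^{-1}p_\ve$. The function $W(t)$ whose value on the node $(n,j)$ is
\[
\re\big(e^{\lambda_\ve t+i\ve\xi\cdot j}(p_\ve,q_\ve)(n\ve-c_\ve t)\big)
\]
solves the linearized problem. Let $\lambda'=\re\lambda_\ve\ge\frac34\Lambda$. By the sampling estimates, $W(t)$ has norm at most $Ce^{\lambda't}$ in $\cE\times\cZ$, and hence in $\cX$. For small $\ve$ the modes $\pm\xi$ are distinct, so the $\xi$-component of its first entry has norm at least $C^{-1}e^{\lambda't}$.

By Lemmas \ref{lm:M0} and \ref{lm:step}(i),(ii), we can fix $T$ and then $\ve_0$ such that
\[
\|M_\ve(s+T,s)\|_{\cX\to\cX}\le e^{4\Lambda T/3}\qquad\text{for all }s .
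\]
Let $w(0)=w_\ve(0)+aW(0)$ with $a>0$ small. Put $a_n=ae^{\lambda'nT}$ and $e_n=\|w(nT)-w_\ve(nT)-aW(nT)\|_\cX$. Then $e_0=0$. As long as $a_n$ and $e_n$ are small, Lemma \ref{lm:step}(iii) gives
\[
e_{n+1}\le e^{4\Lambda T/3}e_n+C(a_n+e_n)^2 .
\]
We have $2\lambda'\ge\frac32\Lambda>\frac43\Lambda$. By induction, there are $C_1,r_1>0$, independent of $a$ and $\ve$, such that $e_n\le C_1a_n^2$ as long as $a_n\le r_1$.

Take the last such $n$, so that $a_n\ge r_1e^{-\lambda'T}$. The wave $v_\ve$ has no $\xi$-component. After decreasing $r_1$ if necessary, we get
\[
\|v^\xi(nT)\|\ge C^{-1}a_n-C_1a_n^2\ge r,
\]
with $r>0$ independent of $a$ and $\ve$. Finally, $v^\xi=N^{-2}\sum_j(v_j-v_0)e^{-i\ve\xi\cdot j}$. Hence $\|v_j(nT)-v_0(nT)\|\ge r$ for some $j$, while $\rho\le Ca$ is arbitrarily small.
\end{proof}

\end{document}
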